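\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{slashed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\na}{\nabla}
\newcommand{\D}{\slashed{D}}
\newcommand{\pd}{\slashed{\partial}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\title[The threshold for partial regularity]{The Sharp Threshold for Partial Regularity in the Nonlinear Sigma Model with Gravitino}
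\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider stationary solutions $(\phi,\psi)$ of the nonlinear sigma model with gravitino in dimension $m\ge3$. For every $m$ and every smooth gravitino, we prove smoothness outside a closed $\mathcal H^{m-2}$-null set whenever $\psi\in L^{2m}$, and in particular whenever $\widetilde\nabla\psi\in L^{2m/3}$. This answers a question of Jost, Wu and Zhu and reaches the endpoint excluded in earlier work. Both exponents are optimal. Every closed nowhere dense subset of the flat torus, even one of positive volume, is the singular set of a stationary solution with vanishing gravitino and a smooth closed target, for which $\psi$ lies in weak $L^{2m}$ and $\widetilde\nabla\psi$ lies in weak $L^{2m/3}$.
\end{abstract}

\maketitle

\section{Introduction}

The supersymmetric sigma model of string theory pairs a map with a spinor along the map, and pairs the domain metric with a gravitino. Its versions with commuting fields are elliptic variational problems. They include Dirac-harmonic maps \cite{CJLW}, Dirac-harmonic maps with curvature term \cite{CJW}, and the model with gravitino of \cite{JKTWZ}. On surfaces their weak solutions are smooth. In higher dimensions, Jost, Wu and Zhu \cite{JWZ} proved partial regularity for stationary solutions of the last model under additional hypotheses on the spinor and on the gravitino. In this article we determine which of these hypotheses are needed.

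We first recall the model. Let $(M,g)$ be a closed Riemannian spin manifold of dimension $m\ge3$. Let $S$ be a real spinor bundle with skew-symmetric Clifford multiplication $\gamma$ and Dirac operator $\pd$. Let $(N,h)$ be a closed Riemannian manifold, isometrically embedded in $\R^L$. A map $\phi\colon M\to N$ induces a connection $\widetilde\na$ and a Dirac operator $\D$ on $S\otimes\phi^*TN$. A gravitino is a smooth section $\chi$ of $S\otimes TM$, and $Q$ denotes the orthogonal projection onto the kernel of $\gamma\colon S\otimes TM\to S$. For $\psi\in\Gamma(S\otimes\phi^*TN)$ the action is
\[
\mathbb A(\phi,\psi;g,\chi)=\int_M|\dd\phi|^2+\langle\psi,\D\psi\rangle-4\langle(1\otimes\phi_*)Q\chi,\psi\rangle-|Q\chi|^2|\psi|^2-\frac16R(\psi)\dd vol_g,
\]
where $R(\psi)=R^N_{ijkl}\langle\psi^i,\psi^k\rangle\langle\psi^j,\psi^l\rangle$. Let $SR(\psi)$ be the gradient of $\frac14R(\psi)$ with respect to $\psi$, and put
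\[
S\na R(\psi)=(\na R^N)_{ijkl}\langle\psi^i,\psi^k\rangle\langle\psi^j,\psi^l\rangle,\qquad V=-2\langle Q\chi,\psi\rangle_S\in\Gamma(TM\otimes\phi^*TN).
\]
The Euler--Lagrange equations are
\begin{equation}\label{eq:EL}
\begin{split}
\tau(\phi)&=\tfrac12R^N(\psi,e_\al\cdot\psi)\phi_*e_\al-\tfrac1{12}S\na R(\psi)-\diverg V,\\
\D\psi&=|Q\chi|^2\psi+\tfrac13SR(\psi)+2(1\otimes\phi_*)Q\chi .
\end{split}
\end{equation}
Weak solutions are taken in the natural space $W^{1,2}\times S^{1,4/3}$. That is, $\phi\in W^{1,2}(M,N)$, and the components of $\psi$ in $\R^L$ belong to $L^4\cap W^{1,4/3}$. A weak solution is \emph{stationary} if it is also critical for domain variations; see Definition~\ref{def:stat}. The gravitino is \emph{critical} if the supercurrent $J$, the variation of $\mathbb A$ with respect to $\chi$, vanishes. The \emph{singular set} is the complement of the largest open set on which $(\phi,\psi)$ is smooth.

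We write $L^{p,s}$ for the Lorentz spaces, so $L^{p,p}=L^p$, and we use the Morrey norms
\[
\|f\|_{M^{p,\lambda}(U)}^p=\sup_{x,\;r>0}r^{\lambda-m}\int_{B_r(x)\cap U}|f|^p .
\]
The following result will be used below.

\begin{thm}[{\cite[Theorem 1.2]{JWZ}}]\label{thm:JWZ}
There is $\ep_0>0$, depending on $M$, $N$ and $\chi$, such that a weak solution of \eqref{eq:EL} is smooth on every open set $U$ with $\|\dd\phi\|_{M^{2,2}(U)}+\|\psi\|_{M^{4,2}(U)}\le\ep_0$.
\end{thm}

For stationary harmonic maps the monotonicity formula supplies the Morrey bound, and the singular set is $\mathcal H^{m-2}$-null \cite{Evans,Bethuel}. The spinor adds terms without a sign to that formula. Wang and Xu \cite{WX} controlled them for Dirac-harmonic maps by assuming that the derivative of $\psi$ lies in $L^p$ for some $p>\frac{2m}3$. The same hypothesis appears in \cite{JLZ} for the model with curvature term, and the boundary theory of \cite{JZ} assumes $\psi\in L^q$ with $q>2m$. For \eqref{eq:EL}, Theorems 1.3 and 1.4 of \cite{JWZ} give partial regularity when $p>\frac{2m}3$ and, moreover, either the gravitino is critical or $m\le5$. The case of general gravitinos in general dimension is posed there as an open question.

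Our first result requires the energy of the map to be small on one ball only. Its hypothesis on the spinor is scale invariant and involves no derivatives.

\begin{thm}\label{thm:eps}
Let $m\ge3$ and $4<q\le2m$. There are $\ep,r_0>0$, depending on $M$, $N$, $\chi$ and $q$, such that if a stationary solution of \eqref{eq:EL} satisfies
\[
r^{2-m}\int_{B_r(x_0)}|\dd\phi|^2+\|\psi\|_{M^{q,q/2}(B_r(x_0))}\le\ep
\]
for some $x_0\in M$ and $r\le r_0$, then it is smooth in $B_{r/2}(x_0)$.
\end{thm}

This settles the question of \cite{JWZ}, and it includes the endpoint $p=\frac{2m}3$.

\begin{thm}\label{thm:partial}
Let $m\ge3$, let $\chi$ be any smooth gravitino, and let $(\phi,\psi)$ be a stationary solution of \eqref{eq:EL}. If $\psi\in L^{2m}(M)$ or $\widetilde\na\psi\in L^{2m/3}(M)$, then the singular set has $\mathcal H^{m-2}$-measure zero. The same holds if $\psi\in L^{2m,s}(M)$ or $\widetilde\na\psi\in L^{2m/3,s}(M)$ for some $1\le s<\infty$.
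\end{thm}

By analogy with harmonic maps, one might expect that stationarity alone suffices. It does not. Partial regularity already fails for $s=\infty$.

\begin{thm}\label{thm:example}
Let $m\ge3$, let $M=\T^m$ be the flat torus with its trivial spin structure, and let $n$ be the rank of $S$. Let $\Sigma\subset\T^m$ be nonempty, closed and nowhere dense. There are a smooth metric $h$ on $N=\T^{m+1+2n}$ and a stationary solution $(\phi,\psi)$ of \eqref{eq:EL} with $\chi=0$ such that:
\begin{enumerate}
\item $(\phi,\psi)$ is smooth on $\T^m\setminus\Sigma$;
\item $\phi$ is essentially discontinuous at every point of $\Sigma$, and $\psi$ is essentially unbounded near every point of $\Sigma$;
\item $\dd\phi\in L^{m,\infty}$, $\psi\in L^{2m,\infty}$ and $\widetilde\na\psi\in L^{2m/3,\infty}$;
\item the gravitino is critical.
\end{enumerate}
\end{thm}

The volume of $\Sigma$ can be arbitrarily close to that of $\T^m$. Thus, in every dimension $m\ge3$, the hypothesis $\widetilde\na\psi\in L^p$ guarantees partial regularity if and only if $p\ge\frac{2m}3$, and the hypothesis $\psi\in L^q$ does so if and only if $q\ge2m$. Since $L^{2m,\infty}\subset M^{q,q/2}$ for $q<2m$, smallness of the Morrey norm in Theorem~\ref{thm:eps} cannot be weakened to finiteness for these $q$.

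Under a scale invariant hypothesis, the bounds for the errors in the monotonicity formula are no longer summable over scales. We collect the errors in a Newton potential and cut off the map where this potential is large. The truncated map solves a linear system with a small antisymmetric potential, to which the method of Rivi\`ere and Struwe \cite{RS} applies. The discarded set carries little energy.

Theorem~\ref{thm:example} rests on a smooth solution of finite energy on $\R^m$. Its copy at scale $\lambda$ has energy of order $\lambda^{m-2}$, so infinitely many copies can accumulate on $\Sigma$. We take $\phi$ to be a graph, cut off each copy far outside its scale, and absorb the errors into the target metric. This device appears in the work of Jiang, Li and Yu \cite{JLY}, including the metric correction that is linear in the fibre variable. They construct stationary harmonic maps with $\mathcal H^{m-2}$-null singular sets of dimension $m-2$, which shows that the dimension in Theorem~\ref{thm:partial} cannot be lowered. The additional ingredients here are the entire solution, which has no counterpart for harmonic maps when $m\ge3$, and the cutoff of the spinor. Rivi\`ere's everywhere discontinuous harmonic maps \cite{Riviere} are of a different nature, since they are not stationary.

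Section~\ref{sec:linear} contains the linear estimate. Theorems~\ref{thm:eps} and~\ref{thm:partial} are proved in Section~\ref{sec:partial}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}. Throughout, $\eta\colon\R\to[0,1]$ is a fixed smooth nonincreasing function with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$.

\section{Linear systems with small Morrey norms}\label{sec:linear}

We need an energy estimate for systems with an antisymmetric potential and a source term of critical scaling. Related estimates are proved in \cite{Sharp,Moser}. We begin with three known facts.

First, let $Y\in L^2(B_2,\R^m)$ be divergence free, let $\zeta\in W^{1,2}_0\cap L^\infty(B_1)$, and let $u\in W^{1,2}(B_2)$. The div-curl lemma \cite{CLMS} and the duality of the Hardy space with BMO give
\begin{equation}\label{eq:divcurl}
\Big|\int\zeta\,Y\cdot\na u\Big|\le C\|Y\|_{L^2(B_2)}\|\na\zeta\|_{L^2}[u]_{BMO(B_2)};
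\end{equation}
see \cite{Evans,Bethuel,RS}. Second, let $1<p\le\frac43$ and let $\mathcal Nf=(-\Delta)^{-1}f$ be the Newton potential of a compactly supported $f$. By \cite{Adams,CF1},
\begin{equation}\label{eq:Adams}
\|\na^2\mathcal Nf\|_{M^{p,2p}}+\|\na\mathcal Nf\|_{M^{2p,2p}}\le C\|f\|_{M^{p,2p}} .
\end{equation}
Third, for the same $p$, the Fefferman--Phong inequality in the form of \cite{CF2} states that $\|\Omega w\|_{L^p}\le C\|\Omega\|_{M^{2,2}}\|\na w\|_{L^p}$ for $w\in W^{1,p}(\R^m)$. Taking $w=\eta(|\cdot-x|/\rho)\na\mathcal Nf$ and using \eqref{eq:Adams} gives the inequality of Olsen type
\begin{equation}\label{eq:Olsen}
\big\||\Omega|\,|\na\mathcal Nf|\big\|_{M^{p,2p}}\le C\|\Omega\|_{M^{2,2}}\|f\|_{M^{p,2p}} .
\end{equation}

\begin{lemma}\label{lem:linear}
Let $1<p\le\frac43$. There are $\ep_1,\al,C>0$, depending on $m$, $L$ and $p$, with the following property. Let $a$ be a smooth field of symmetric matrices on $B_2$, and let $\Omega$ be an $\mathfrak{so}(L)$-valued $1$-form, with $\|a-I\|_{C^1}\le\ep_1$ and $\|\Omega\|_{M^{2,2}(B_2)}\le\ep_1$. Suppose that $u\in W^{1,2}(B_2,\R^L)$ weakly solves
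\[
-\diverg(a\na u)=a\Omega\cdot\na u+F,
\]
where $\na u\in M^{2,2}(B_2)$ and $F\in M^{p,2p}(B_2)$. Then, for $0<\theta\le\frac14$,
\[
\theta^{2-m}\int_{B_\theta}|\na u|^2\le C\theta^{2\al}\|\na u\|^2_{M^{2,2}(B_2)}+C\|F\|^2_{M^{p,2p}(B_2)} .
\]
\end{lemma}

\begin{proof}
\emph{The case $F=0$.} This is the argument of \cite{RS}, which we repeat because of the coefficient $a$. Fix $1<s<\frac m{m-1}$. For a ball $B\subset B_2$ put
\[
D(B)=\sup_{B_\rho(y)\subset B}\Big(\rho^{s-m}\int_{B_\rho(y)}|\na u|^s\Big)^{1/s}.
\]
Then $[u]_{BMO(B_2)}\le CD(B_2)\le C\|\na u\|_{M^{2,2}}$.

As in \cite{Schikorra}, the direct method gives a minimizer $P\in W^{1,2}(B_2,SO(L))$ of $\int|\na P+\Omega P|_a^2$, where $|\cdot|_a$ is the norm defined by $a$. Put $\Omega^P=P^T\na P+P^T\Omega P$. The Euler--Lagrange equation is $\diverg(a\Omega^P)=0$, and comparison with $P=I$ gives $\|\Omega^P\|_{L^2}+\|\na P\|_{L^2}\le C\ep_1$. The $1$-form $w=P^T\dd u$ satisfies
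\[
\diverg(aw)=-a\Omega^P\cdot P^T\na u,\qquad \dd w=\dd P^T\wedge\dd u .
\]
Test these equations with $\varphi\in C_c^\infty(B_1)$. In the first we apply \eqref{eq:divcurl} with $\zeta$ an entry of $\varphi P$, and in the second with $\zeta=\varphi$. Since $s'>m$, we have $\|\varphi\|_{L^\infty}+\|\na\varphi\|_{L^2}\le C\|\na\varphi\|_{L^{s'}}$. Hence
\[
\|\diverg(aw)\|_{W^{-1,s}(B_1)}+\|\dd w\|_{W^{-1,s}(B_1)}\le C\ep_1D(B_2).
\]
By the Poincar\'e lemma in Sobolev spaces \cite{CM}, $w=\dd\pi_0+w_0$ on $B_1$ with $\|w_0\|_{L^s}\le C\|\dd w\|_{W^{-1,s}}$. Solve $\diverg(a\na\pi_1)=\diverg(a(w-w_0))$ in $W^{1,s}_0(B_1)$, and put $\pi=\pi_0-\pi_1$. Then $\diverg(a\na\pi)=0$ and $\|w-\dd\pi\|_{L^s(B_1)}\le C\ep_1D(B_2)$. The interior gradient estimate for $\pi$ gives, for $\sigma\le\frac12$,
\[
\Big(\sigma^{s-m}\int_{B_\sigma}|\na u|^s\Big)^{1/s}\le C\big(\sigma+\sigma^{1-m/s}\ep_1\big)D(B_2).
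\]
Choose $\sigma$, and then $\ep_1$, so that the right side is at most $\frac12D(B_2)$.

The hypotheses persist when a subball of $B_2$ is rescaled to $B_2$. Therefore $D(B_{\sigma\rho/4}(x))\le\frac12D(B_\rho(x))$ whenever $B_\rho(x)\subset B_2$. Iteration and Morrey's lemma give $\osc_{B_{2\theta}}u\le C\theta^\al\|\na u\|_{M^{2,2}}$ for some $\al>0$. Testing the equation with $\eta(|x|/\theta)^2(u-u(0))$ yields
\[
\int_{B_\theta}|\na u|^2\le C(\osc_{B_{2\theta}}u)^2\Big(\theta^{m-2}+\int_{B_{2\theta}}|\Omega|^2\Big)\le C\theta^{m-2+2\al}\|\na u\|^2_{M^{2,2}} .
\]

\emph{The general case.} Extend functions on $B_2$ by zero. By \eqref{eq:Adams} and \eqref{eq:Olsen}, the operator
\[
\mathcal Kf=\diverg\big((a-I)\na\mathcal Nf\big)+a\Omega\cdot\na\mathcal Nf
\]
has norm at most $C\ep_1\le\frac12$ on $M^{p,2p}(B_2)$. The function $u_1=\mathcal N(1-\mathcal K)^{-1}F$ solves the same equation as $u$, and $\|\na u_1\|_{M^{2,2}}\le C\|F\|_{M^{p,2p}}$ by \eqref{eq:Adams}. Now apply the first case to $u-u_1$.
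\end{proof}

\section{Partial regularity at the critical exponent}\label{sec:partial}

\begin{Def}[{\cite[Definition 3.1]{JWZ}}]\label{def:stat}
A weak solution of \eqref{eq:EL} is stationary if, for every smooth vector field $X$ on $M$,
\begin{equation}\label{eq:stat}
\int_M-\tfrac12\langle\mathcal L_Xg,T\rangle+\langle\mathcal L_X\chi,J\rangle\dd vol_g=0 .
\end{equation}
Here $T$ is the energy-momentum tensor and $J$ is the supercurrent.
\end{Def}

Only the form of these tensors matters to us. The difference $T-(2\phi^*h-|\dd\phi|^2g)$ is a sum of contractions of the types $\psi*\widetilde\na\psi$, $\chi*\psi*\dd\phi$, $\chi*\chi*\psi*\psi$ and $R(\psi)g$. The supercurrent is linear in $\langle\dd\phi,\psi\rangle_{\phi^*h}$ and $|\psi|^2\chi$. Finally, $|\mathcal L_X\chi|\le C(|X|+|\na X|)$.

By H\"older's inequality it suffices to prove Theorem~\ref{thm:eps} for $4<q\le5$. We fix such a $q$ and put
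\[
p=\frac{2q}{q+4}\in\Big(1,\frac{10}9\Big].
\]
Constants in this section depend only on $M$, $N$, $\chi$ and $q$, unless a subscript says otherwise.

Let $r$ be small. We identify $B_{8r}(x_0)$ with $B_8\subset\R^m$ by normal coordinates and a dilation, and we trivialize $S$ by radial parallel transport. We keep the names $g$, $\phi$, $\psi$ for the rescaled metric, for $\phi(rx)$, and for $r^{1/2}\psi(rx)$. Then $g$ is within $Cr^2$ of the Euclidean metric in $C^2$. Put $a=\sqrt{\det g}\,g^{-1}$ and
\[
b=r^{1/2}+|\psi|,\qquad e=b|\na\psi|+b^2|\na\phi|+b^4,
\]
where $\na\psi$ is the derivative of the components of $\psi$ in $\R^L$. Let $\Pi$ be the orthogonal projection of $\R^L$ onto $T_\phi N$. The form $\Omega=\Pi\dd\Pi-(\dd\Pi)\Pi$ is antisymmetric, and $-\Delta_g\phi=\langle\Omega,\dd\phi\rangle_g-\tau(\phi)$. Thus \eqref{eq:EL} and \eqref{eq:stat} imply, on $B_8$,
\begin{gather}
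-\diverg(a\na\phi)=a\Omega\cdot\na\phi+f,\qquad|\Omega|\le C|\na\phi|,\quad|f|\le Ce,\label{eq:S1}\\
|\pd\psi|\le C(b|\na\phi|+b^3),\label{eq:S2}\\
\Big|\int\langle2\phi^*h-|\dd\phi|^2g,\na X\rangle\dd vol_g\Big|\le C\int(|X|+|\na X|)\,e\qquad(X\in C_c^\infty).\label{eq:S3}
\end{gather}
Indeed, before rescaling these hold with $b=1+|\psi|$, since $\chi$ and $\na\chi$ are bounded. Rescaling does not increase the constants.

Using Euclidean balls, we write
\[
E(x,\rho)=\rho^{2-m}\int_{B_\rho(x)}|\na\phi|^2,\qquad\be=\|b\|_{M^{q,q/2}(B_8)},
\]
and we introduce the potential
\[
Z(x)=\int|x-y|^{2-m}\tilde e(y)\dd y,\qquad\tilde e=e\,1_{B_4}.
\]

\begin{lemma}\label{lem:mono}
Suppose that $r$ is small, $\be\le1$ and $E(0,8)\le\delta\le1$. Then $\|\tilde e\|_{L^p}\le C\be^2$. Moreover, for $x\in B_2$ and $0<\rho\le1$,
\begin{align}
\Big(\rho^{2p-m}\int_{B_\rho(x)}e^p\Big)^{1/p}&\le C\be^2\big(1+E(x,2\rho)^{1/2}\big),\label{eq:e}\\
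E(x,\rho)&\le C\big(\delta+Z(x)\big),\label{eq:EZ}\\
E(x,\rho)&\le C\big(1+\log(1/\rho)\big)^2.\label{eq:Elog}
\end{align}
\end{lemma}

\begin{proof}
Write $\|\cdot\|_{t,\rho}=(\rho^{-m}\int_{B_\rho(x)}|\cdot|^t)^{1/t}$ and let $\frac1t=\frac12+\frac1q$. Then $3t\le q$, $4p\le q$ and $\frac1p=\frac1q+\frac1t$. We have $\|b\|_{q,2\rho}\le\be\rho^{-1/2}$. The interior $L^t$ estimate for $\pd$ and \eqref{eq:S2} give
\[
\|\na\psi\|_{t,\rho}\le C\big(\|\pd\psi\|_{t,2\rho}+\rho^{-1}\|\psi\|_{t,2\rho}\big)\le C\be\rho^{-3/2}\big(1+E(x,2\rho)^{1/2}\big).
\]
H\"older's inequality now gives \eqref{eq:e}, in fact for all $x\in B_4$. Covering $B_4$ by unit balls gives the bound for $\tilde e$.

Let $d$ be the $g$-distance from $x\in B_2$. For $s\le\frac14$ put
\[
\mathcal E(s)=s^{2-m}\int\eta(d/s)|\dd\phi|^2\dd vol_g,\qquad X=\eta(d/s)\,d\,\na d .
\]
Since $\na^2(d^2/2)=g+O(r^2d^2)$, the integral on the left of \eqref{eq:S3}, multiplied by $s^{2-m}$, equals
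\[
s\mathcal E'(s)+2s^{2-m}\int\frac ds\,\eta'(d/s)\,|\dd\phi(\na d)|^2\dd vol_g+O\big(r^2s^2E(x,4s)\big).
\]
As $\eta'\le0$, it follows that
\[
\mathcal E'(s)\ge-Cs^{1-m}\int_{B_{4s}(x)}e-Cr^2sE(x,4s).
\]
Also $E(x,s/2)\le C\mathcal E(s)$ and $\mathcal E(\frac14)\le C\delta$, while $E(x,s)\le C\delta$ for $\frac18\le s\le2$. Integrating, we find that the finite number $E^*=\sup_{\rho\le s\le2}E(x,s)$ satisfies
\[
E^*\le C\delta+C\int_\rho^1s^{1-m}\int_{B_s(x)}e\dd y\dd s+Cr^2E^* .
\]
The last term is absorbed when $r$ is small. By Fubini's theorem the double integral is at most $Z(x)$, which proves \eqref{eq:EZ}. By \eqref{eq:e} it is also at most $C\log(1/\rho)(1+\sqrt{E^*})$, which proves \eqref{eq:Elog}.
\end{proof}

The next lemma shows that little energy lies where $Z$ is large. Its proof needs $p>1$, that is, $q>4$.

\begin{lemma}\label{lem:bad}
Under the assumptions of Lemma~\ref{lem:mono}, $\int_{B_1}Z|\na\phi|^2\le C\be^2$.
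\end{lemma}

\begin{proof}
For integers $k\ge-3$ let
\[
Y_k(y)=2^{k(m-2)}\int_{B_{2^{-k}}(y)\cap B_1}|\na\phi|^2 .
\]
Fubini's theorem gives $\|Y_k\|_{L^1}\le C4^{-k}$, and \eqref{eq:Elog} gives $\|Y_k\|_{L^\infty}\le C(k+4)^2$. Decomposing the kernel of $Z$ dyadically, we obtain
\[
\int_{B_1}Z|\na\phi|^2\le C\sum_k\int\tilde e\,Y_k\le C\|\tilde e\|_{L^p}\sum_k4^{-k/p'}(k+4)^{2/p}\le C\be^2 .\qedhere
\]
\end{proof}

The following proposition takes the place of the monotonicity inequality.

\begin{prop}\label{prop:step}
There are $\theta\in(0,\frac14]$ and $\delta_0,r_1>0$ with the following property. For every $\delta\in(0,\delta_0]$ there is $\be_0>0$ such that, if $r\le r_1$, $\be\le\be_0$ and $E(0,8)\le\delta$, then $E(0,\theta)\le\delta/4$.
\end{prop}

\begin{proof}
We may assume $\delta,\be\le1$. Let $G=\{x\in B_2:Z(x)\le\delta\}$. All Morrey norms in this proof are taken over $B_2$. A ball that meets $G$ lies in a ball of twice the radius centered in $G$. Hence \eqref{eq:EZ} gives
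\begin{equation}\label{eq:good1}
\|1_G\na\phi\|_{M^{2,2}}\le C\delta^{1/2}.
\end{equation}
Let $\mathbf M$ be the Hardy--Littlewood maximal operator. We claim that
\begin{equation}\label{eq:good2}
\big\|1_G(|\na^2Z|+\mathbf M\tilde e)\big\|_{M^{p,2p}}\le C\be^2 .
\end{equation}
Fix $x\in G$. For every $\rho>0$ we have $\int_{B_\rho(x)}\tilde e^p\le C\be^{2p}\rho^{m-2p}$. This follows from \eqref{eq:e} and \eqref{eq:EZ} if $\rho\le\frac12$, and from $\|\tilde e\|_{L^p}\le C\be^2$ otherwise. Split $\tilde e$ into its parts inside and outside $B_{2\rho}(x)$. By the Calder\'on--Zygmund and maximal theorems, the inner part contributes at most $C\be^2\rho^{m/p-2}$ to the $L^p$ norms of $\na^2Z$ and $\mathbf M\tilde e$. On $B_\rho(x)$ the outer part contributes, pointwise, at most
\[
C\sum_{k\ge1}(2^k\rho)^{-m}\int_{B_{2^{k+1}\rho}(x)}\tilde e\le C\be^2\rho^{-2}.
\]
This proves \eqref{eq:good2}.

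Now put $\xi=\eta(2Z/\delta)$, which vanishes on $B_2\setminus G$. For every $\rho>0$ we have $|\na Z|\le C(\rho\,\mathbf M\tilde e+\rho^{-1}Z)$. Optimizing in $\rho$ gives Hedberg's inequality $|\na Z|^2\le CZ\,\mathbf M\tilde e$ \cite{Hedberg}. Since $Z\in W^{2,p}_{loc}$, the chain rule shows that $\xi\in W^{2,p}\cap W^{1,2p}(B_2)$, with
\[
|\na\xi|^2+|\na^2\xi|\le C\delta^{-1}1_G(|\na^2Z|+\mathbf M\tilde e).
\]
By \eqref{eq:good2},
\begin{equation}\label{eq:xi}
\|\na\xi\|^2_{M^{2p,2p}}+\|\na^2\xi\|_{M^{p,2p}}+\|1_Ge\|_{M^{p,2p}}\le C_\delta\be^2 .
\end{equation}

Set $u=\xi\phi$ and $\Omega_G=1_G\Omega$. Equation \eqref{eq:S1} may be tested with functions in $W^{1,2}_0\cap L^\infty$, so
\[
-\diverg(a\na u)=a\Omega_G\cdot\na u+F\quad\text{in }B_2,
\]
where
\[
F=\xi f-(a\Omega_G\cdot\na\xi)\phi-2a\na\xi\cdot\na\phi-\diverg(a\na\xi)\phi .
\]
Since $\phi$ is bounded, $|F|\le C1_G(e+|\na\xi||\na\phi|+|\na\xi|+|\na^2\xi|)$. Define $p_1\in(1,p)$ by $\frac1{p_1}=\frac1{2p}+\frac12$. From \eqref{eq:good1}, \eqref{eq:xi} and H\"older's inequality we get
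\[
\|\Omega_G\|_{M^{2,2}}\le C\delta^{1/2},\qquad\|\na u\|_{M^{2,2}}\le C\delta^{1/2}+C_\delta\be,\qquad\|F\|_{M^{p_1,2p_1}}\le C_\delta\be .
\]
If $\delta_0$ and $r_1$ are small, Lemma~\ref{lem:linear} applies to $u$. On $\{Z<\delta/2\}$ we have $\na u=\na\phi$ almost everywhere. Using Lemma~\ref{lem:bad} on the remaining set, we conclude that
\[
E(0,\theta)\le\theta^{2-m}\int_{B_\theta}|\na u|^2+\frac{2\theta^{2-m}}\delta\int_{B_1}Z|\na\phi|^2\le C\theta^{2\al}\delta+C_\delta\theta^{2-m}\be^2 .
\]
The first constant does not depend on $\delta$. Choose $\theta$ with $C\theta^{2\al}\le\frac18$, and then choose $\be_0$ so that the last term is at most $\delta/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
We return to $M$ and write $\Theta(x,\rho)=\rho^{2-m}\int_{B_\rho(x)}|\dd\phi|^2$. At small scales this differs by a factor of at most $2$ from the Euclidean quantity in normal coordinates at $x$.

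Fix $\delta\le\delta_0$ and let $x\in B_{r/2}(x_0)$. If $\ep$ is small, then $\Theta(x,r/2)\le\delta/2$. For $\rho\le r/2$, rescaling $B_\rho(x)$ to $B_8$ gives $\be\le C(\ep+r_0^{1/2})$, and this is at most $\be_0$ if $\ep$ and $r_0$ are small. By Proposition~\ref{prop:step}, $\Theta(x,\rho)\le\delta/2$ implies $\Theta(x,\theta\rho/8)\le\delta/2$. By induction,
\[
\Theta(x,\rho)\le(8/\theta)^{m-2}\delta\qquad\text{for all }x\in B_{r/2}(x_0),\ \rho\le r/2 .
\]
Thus $\|\dd\phi\|^2_{M^{2,2}(B_{r/2}(x_0))}\le C\theta^{2-m}\delta$. Also $\|\psi\|_{M^{4,2}(B_{r/2}(x_0))}\le C\ep$ by H\"older's inequality. Since $\theta$ does not depend on $\delta$, we may choose first $\delta$, and then $\ep$ and $r_0$, so that Theorem~\ref{thm:JWZ} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
If $\widetilde\na\psi\in L^{2m/3,s}$, then Kato's inequality and the Sobolev embedding in Lorentz spaces give $\psi\in L^{2m,s}$. So assume the latter. Since $5<2m$ and $s<\infty$, for every $x\in M$ we have
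\[
\|\psi\|_{M^{5,5/2}(B_r(x))}\le C\|\psi\|_{L^{2m,s}(B_r(x))}\longrightarrow0\qquad(r\to0).
\]
By Theorem~\ref{thm:eps}, every singular point satisfies $\liminf_{r\to0}\Theta(x,r)>0$. Because $|\dd\phi|^2\in L^1$, these points form an $\mathcal H^{m-2}$-null set.
\end{proof}

\begin{rmk}
We used only \eqref{eq:S1}--\eqref{eq:S3} and Theorem~\ref{thm:JWZ}. With \cite[Theorem 1.4]{WX} in place of the latter, Theorems~\ref{thm:eps} and~\ref{thm:partial} hold for stationary Dirac-harmonic maps as well.
\end{rmk}

\section{Stationary solutions with large singular sets}\label{sec:example}

From now on $M=\T^m$ and $\chi=0$. The bundle $S$ is trivial with fibre $\R^n$, where $n\ge2$, and the $\gamma(e_\al)$ are constant skew-symmetric matrices. We first choose a class of targets for which \eqref{eq:EL} takes a simple form.

We regard $\psi\in\R^n\otimes\R^{2n}$ as a pair $(\Psi,\Phi)$ of $n\times n$ matrices whose columns are spinors. For symmetric matrices let $\mathcal B(X,Y)=\tr X\tr Y-\tr(XY)$, and put
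\[
W_0(\psi)=\mathcal B(\Psi\Psi^T,\Psi\Psi^T),\qquad W_1(\psi)=\mathcal B(\Phi\Phi^T,\Psi\Phi^T+\Phi\Psi^T).
\]
Let $N_0=\T^m\times(\R/\ell\mathbb Z)$, with coordinates $(x,t)$. Given smooth functions $c(t)$ and $\kappa(x)$, define
\[
W(x,t,\psi)=\frac{c(t)}{4(n-1)}W_0(\psi)+\frac{\kappa(x)}{2(n-1)}W_1(\psi).
\]

\begin{lemma}\label{lem:target}
Let $A>0$ be a smooth function on $N_0$. There is a smooth metric $h$ on $N=N_0\times\T^{2n}$ with the following property. Denote the coordinates of $\T^{2n}$ by $y^i$. A smooth pair of the form $\phi(x)=(x,v(x),0)$, $\psi=\psi^i\otimes\p_{y^i}$ solves \eqref{eq:EL} provided that
\begin{equation}\label{eq:red}
\pd\psi=\na_\psi W,\qquad\Delta v=\tfrac m2\p_tA-\p_tW,\qquad\na\big[A(x,v(x))\big]=\tfrac m2\na_xA-\na_xW .
\end{equation}
The partial derivatives on the right are evaluated at $(x,v(x),\psi(x))$. For fixed $c$ and $|\kappa|\le1$, the metric depends continuously on $(A,\kappa)$ in $C^\infty$.
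\end{lemma}

\begin{proof}
For symmetric $2n\times2n$ matrices $P$ and $P'$, the tensor
\[
K_{ijkl}=\tfrac12\big(P_{ik}P'_{jl}+P_{jl}P'_{ik}-P_{il}P'_{jk}-P_{jk}P'_{il}\big)
\]
is an algebraic curvature tensor, and $K_{ijkl}\langle\psi^i,\psi^k\rangle\langle\psi^j,\psi^l\rangle=\mathcal B(\psi P\psi^T,\psi P'\psi^T)$. Both $W_0$ and $W_1$ have this form. So there are algebraic curvature tensors $K(x,t)$, linear in $c(t)$ and $\kappa(x)$, with $K_{ijkl}\langle\psi^i,\psi^k\rangle\langle\psi^j,\psi^l\rangle=12W$. Set $h_0=A\,|\dd x|^2+\dd t^2$ and
\[
h=h_0+\Big(\delta_{ij}-\tfrac13\eta(|y|/y_0)K_{ikjl}(x,t)y^ky^l\Big)\dd y^i\dd y^j .
\]
Here $y_0>0$ is small, depending only on a bound for $K$, so that $h$ is positive definite.

The metric $h$ agrees with the product metric to first order along $N_0\times\{0\}$. Hence this submanifold is totally geodesic, and the fields $\p_{y^i}$ are parallel and orthonormal along it. In particular $\D\psi=\pd\psi$. The only second derivatives in which the two metrics differ at $y=0$ are $\p_{y^k}\p_{y^l}h_{ij}$. Therefore $R^N=R^{N_0}\oplus K$ there. It follows that $R^N(\psi,e_\al\cdot\psi)\phi_*e_\al=0$ and $\frac13SR(\psi)=\na_\psi W$.

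Since $y\mapsto-y$ is an isometry, the components of $\na R^N$ with five $y$-indices vanish at $y=0$. Thus $\frac1{12}S\na R(\psi)=\grad_{h_0}W$, and the map equation becomes $\tau(\phi)=-\grad_{h_0}W$ in $(N_0,h_0)$. For a map $(X,v)$ into $N_0$, this is the Euler--Lagrange equation of
\[
\int A(X,v)|\na X|^2+|\na v|^2-2W(X,v,\psi).
\]
At $X(x)=x$ it consists of the last two equations in \eqref{eq:red}.
\end{proof}

We shall solve \eqref{eq:red} with radial data. Write $r=|x|$ and $\omega=\gamma(x/r)$, so that $\omega^T=-\omega$ and $\omega^2=-I$. For radial functions $f$ and $w$,
\begin{equation}\label{eq:radial}
\pd(fI)=f'\omega,\qquad\pd(w\omega)=-\Big(w'+\frac{m-1}rw\Big)I .
\end{equation}
Since $\mathcal B(I,Y)=(n-1)\tr Y$, we also have
\begin{align}
\Psi\Psi^T=\varrho^2I\quad&\Longrightarrow\quad W_0=n(n-1)\varrho^4,\quad\na_\psi W_0=4(n-1)\varrho^2(\Psi,0),\label{eq:W0}\\
\Psi=w\omega,\ \Phi=fI\quad&\Longrightarrow\quad W_1=0,\quad\na_\psi W_1=2(n-1)f^2(\Phi,\Psi).\label{eq:W1}
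\end{align}

The next proposition provides the entire solution. Near the origin it combines the Aubin--Talenti function with the standard conformal Dirac bubble, familiar from \cite{LY}.

\begin{prop}\label{prop:bubble}
There are $c\in C_c^\infty((0,\infty))$, a smooth radial function $v>0$ on $\R^m$, and a smooth matrix function $\Psi$ on $\R^m$ with $\Psi\Psi^T=\varrho^2I$, such that
\begin{equation}\label{eq:bubble}
\pd\Psi=c(v)\varrho^2\Psi,\qquad\Delta v=-\frac n4c'(v)\varrho^4 .
\end{equation}
Outside a ball, $v=v_\infty r^{2-m}$ and $\Psi=\varrho_\infty r^{1-m}\omega$ for some constants $v_\infty,\varrho_\infty>0$.
\end{prop}

\begin{proof}
For a large number $R$ define
\[
\vartheta(r)=\frac\pi2-\eta(r/R)\arctan\frac1r,\qquad\varrho(r)=\exp\Big(-(m-1)\int_0^r\frac{\sin^2\vartheta(s)}s\dd s\Big),
\]
and let $\Psi=\varrho(\cos\vartheta\,I+\sin\vartheta\,\omega)$. Then $\Psi\Psi^T=\varrho^2I$, and \eqref{eq:radial} gives
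\[
\pd\Psi=H\Psi,\qquad H=-\vartheta'-\frac{m-1}r\sin\vartheta\cos\vartheta .
\]
Put
\[
k=H/\varrho^2,\qquad\Lambda(r)=-\frac n2\int_0^rs^{2m-2}k'(s)\varrho(s)^4\dd s .
\]
We claim that $\Lambda>0$ on $(0,\infty)$ if $R$ is large.

For $r\le R$ we have $\vartheta=\arctan r$. Hence $\Psi=(1+r^2)^{-m/2}(I+\gamma(x))$, which is smooth, and
\[
\varrho^2=(1+r^2)^{1-m},\qquad k=-m(1+r^2)^{m-2},\qquad\Lambda=\frac{n(m-2)}2\Big(\frac{r^2}{1+r^2}\Big)^m .
\]
On $[R,2R]$ we have $|H|\le CR^{-2}$, $|H'|\le CR^{-3}$, $\varrho\le R^{1-m}$ and $|\varrho'|\le CR^{-m}$, with $C$ independent of $R$. Since $k'\varrho^4=H'\varrho^2-2H\varrho\varrho'$, we get $|\Lambda(r)-\Lambda(R)|\le CR^{-2}$ there. For $r\ge2R$ we have $H=0$ and $\Psi=\varrho_\infty r^{1-m}\omega$, and $\Lambda$ is constant. This proves the claim.

Fix such an $R$ and set
\[
v(r)=\int_r^\infty s^{1-m}\sqrt{\Lambda(s)}\dd s .
\]
Then $v'<0$ for $r>0$, and $v=v_\infty r^{2-m}$ for $r\ge2R$. For $r\le R$ we have
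\[
v=v_1+c_1(1+r^2)^{-(m-2)/2},\qquad c_1^2=\frac n{2(m-2)},\quad c_1>0,
\]
with a constant $v_1$. So $v$ is smooth on $\R^m$.

Define $c$ on $(0,v(0)]$ by $c(v(r))=k(r)$. This function is smooth on $(0,v(0))$ and vanishes on $(0,v(2R)]$. Near $t=v(0)>v_1$ it equals $-mc_1^2(t-v_1)^{-2}$. It therefore extends to an element of $C_c^\infty((0,\infty))$. The first equation in \eqref{eq:bubble} holds by the definition of $k$. Differentiating $(r^{m-1}v')^2=\Lambda$ gives
\[
v'\Delta v=-\tfrac n4k'\varrho^4=-\tfrac n4c'(v)v'\varrho^4,
\]
which is the second.
\end{proof}

We fix this solution. We choose $\ell>2v(0)+2$ with $\operatorname{supp}c\subset(0,\ell)$, and regard $c$ as a function on $\R/\ell\mathbb Z$. The system \eqref{eq:bubble} is invariant under the scaling
\[
v_\lambda(x)=v(x/\lambda),\qquad\Psi_\lambda(x)=\lambda^{-1/2}\Psi(x/\lambda).
\]
The component $\Phi$ now serves to cut off the tail of $\Psi_\lambda$.

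\begin{lemma}\label{lem:cutoff}
Let $\overline{B_{2\rho}}$ be an embedded ball in $\T^m$, and put $\tilde v=\eta(r/\rho)v_\lambda$ and $\tilde\Psi=\eta(r/\rho)\Psi_\lambda$. For all small $\lambda$ there are smooth functions $A(x,t)$, $\kappa(x)$ and $f(x)$ such that $\tilde v$ and $\psi=(\tilde\Psi,fI)$ solve \eqref{eq:red}. The functions $A-1$, $\kappa$ and $f-1$ vanish for $x\notin B_{2\rho}$, and they tend to zero in $C^\infty$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
If $\lambda$ is small, then for $r\ge\rho/2$ we have
\[
\tilde v=v_\infty\lambda^{m-2}\eta(r/\rho)r^{2-m},\qquad\tilde\Psi=w\omega,\qquad w=\varrho_\infty\lambda^{m-3/2}\eta(r/\rho)r^{1-m},
\]
and $c$ vanishes near the values that $\tilde v$ takes there. For $r\ge\rho/2$ put
\[
\sigma_1=\Delta\tilde v,\qquad\sigma_2=w'+\frac{m-1}rw .
\]
Both vanish for $\rho/2\le r\le\rho$. We extend them, and all products containing them, by zero to $r\le\rho/2$. They are then smooth and supported in the annulus $\rho\le r\le2\rho$. Let $\iota$ be a smooth function on $\R/\ell\mathbb Z$ with $\iota(t)=t$ for $|t|\le1$. Define
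\begin{align*}
f&=\Big(1+2\int_r^\infty w\sigma_2\dd s\Big)^{1/2},&\kappa&=-\sigma_2/f^3,\\
\bar A&=1-\frac2{m-2}\int_r^\infty\tilde v'\sigma_1\dd s,&A&=\bar A+\frac2m\sigma_1\big(\iota(t)-\tilde v\big).
\end{align*}
Since $\rho$ is fixed, the statements about supports and convergence follow from the formulas for $\tilde v$ and $w$. It remains to check \eqref{eq:red}.

For $r<\rho$, the functions $A$ and $f$ are constant and $\kappa=0$. By \eqref{eq:W0}, the system reduces to \eqref{eq:bubble}.

For $r\ge\rho$, the term with $W_0$ is absent. By \eqref{eq:W1} we have $\na_xW=0$ and $\p_tW=0$. By \eqref{eq:radial} and \eqref{eq:W1}, the spinor equation reads
\[
-\sigma_2=\kappa f^3,\qquad f'=\kappa f^2w .
\]
These hold by the definition of $\kappa$ and because $ff'=-w\sigma_2$. At $t=\tilde v(x)$ we have
\[
A=\bar A,\qquad\p_tA=\tfrac2m\sigma_1,\qquad\na_xA=\na\bar A-\tfrac2m\sigma_1\na\tilde v .
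\]
So the other two equations read $\Delta\tilde v=\sigma_1$ and $\frac{m-2}2\bar A'=\sigma_1\tilde v'$. Both hold by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
\emph{Construction.} Since $\Sigma$ is closed and nowhere dense, there are distinct points $x_j\notin\Sigma$ whose set of accumulation points is exactly $\Sigma$. To find them, choose for each $i$ finitely many points outside $\Sigma$, within distance $1/i$ of it, such that the balls of radius $2/i$ around them cover $\Sigma$. Choose $\rho_j\to0$ so that the closed balls $\overline{B_{2\rho_j}(x_j)}$ are embedded, pairwise disjoint and disjoint from $\Sigma$.

Apply Lemma~\ref{lem:cutoff} in the $j$th ball, with $\lambda_j\le\min\{\rho_j,\lambda_{j-1}/2\}$ so small that
\[
\|A_j-1\|_{C^j}+\|\kappa_j\|_{C^j}+\|f_j-1\|_{C^j}\le2^{-j-1}.
\]
Set
\[
A=1+\sum_j(A_j-1),\qquad\kappa=\sum_j\kappa_j,\qquad f=1+\sum_j(f_j-1).
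\]
These series converge in $C^\infty$, with $A\ge\frac12$ and $|\kappa|\le1$. Let $h$ be the smooth metric of Lemma~\ref{lem:target}, and define
\[
\phi(x)=\Big(x,\sum_j\tilde v_j(x),0\Big),\qquad\psi=\Big(\sum_j\tilde\Psi_j,\,fI\Big).
\]

The sums are locally finite outside $\Sigma$, which proves (1). Every neighborhood of a point of $\Sigma$ contains infinitely many of the balls. In each ball the smooth function $\tilde v_j$ takes both values $v(0)$ and $0$, and $|\tilde\Psi_j(x_j)|=(n/\lambda_j)^{1/2}\to\infty$. This proves (2). Since $\chi=0$ and $\psi$ is orthogonal to the image of $\dd\phi$, the supercurrent vanishes. This proves (4).

\emph{Integrability.} Let $\mu_j=|\na\tilde v_j|^2+|\tilde\Psi_j|^4+|\na\tilde\Psi_j|^{4/3}$. The decay in Proposition~\ref{prop:bubble} gives
\[
\mu_j\le C\lambda_j^{-2}\big(1+|x-x_j|/\lambda_j\big)^{-4m/3},\qquad\int\mu_j\le C\lambda_j^{m-2},
\]
with $C$ independent of $j$. The supports are disjoint. So the series for $\phi$ converges in $W^{1,2}$, and the series for $\psi$ converges in $L^4\cap W^{1,4/3}$. For $\mu=\sum\mu_j$, Chebyshev's inequality and $\lambda_j\le\lambda_{j-1}/2$ give
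\[
|\{\mu>s\}|\le Cs^{-1}\sum_{\lambda_j^2\le C/s}\lambda_j^{m-2}\le Cs^{-m/2}.
\]
Thus $\mu\in L^{m/2,\infty}$, which proves (3). After an isometric embedding of $N$, the derivatives of the components of $\psi$ are bounded by $C(|\widetilde\na\psi|+|\dd\phi||\psi|)\le C(1+\mu)^{3/4}$. Hence they also lie in $L^{2m/3,\infty}$, and $(\phi,\psi)\in W^{1,2}\times S^{1,4/3}$.

\emph{The equations and stationarity.} Define $h_k$, $\phi_k$ and $\psi_k$ in the same way, using only the first $k$ balls. By Lemmas~\ref{lem:target} and~\ref{lem:cutoff}, $(\phi_k,\psi_k)$ is a smooth solution of \eqref{eq:EL} on all of $\T^m$ with target $(N,h_k)$. Being smooth, it also satisfies \eqref{eq:stat}. As $k\to\infty$, we have $h_k\to h$ in $C^\infty$, $\phi_k\to\phi$ in $W^{1,2}$ and almost everywhere, and $\psi_k\to\psi$ in $L^4\cap W^{1,4/3}$.

Write \eqref{eq:EL} and \eqref{eq:stat} in the global coordinate frame of the torus $N$. Apart from $\Delta\phi$ and $\pd\psi$, each term is a smooth function of $\phi$ and of the $3$-jet of $h$ at $\phi$, multiplied by an expression of one of the types
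\[
\dd\phi*\dd\phi,\quad\dd\phi*\psi,\quad\dd\phi*\psi^2,\quad\psi^3,\quad\psi^4,\quad\psi*\na\psi .
\]
All these terms converge in $L^1$. Therefore $(\phi,\psi)$ satisfies \eqref{eq:EL} weakly on $\T^m$, and it satisfies \eqref{eq:stat} for every smooth vector field.
\end{proof}

\begin{rmk}
The target metric in Theorem~\ref{thm:example} depends on $\Sigma$, and the construction does not make it real analytic. The construction also relies on the curvature term. For Dirac-harmonic maps without that term, the Liouville theorem \cite[Theorem 1.7]{WX} excludes an analogue of Proposition~\ref{prop:bubble}, and we make no claim that $\frac{2m}3$ is optimal there. We also do not know whether the singular set of a stationary solution can have interior points, or whether Theorem~\ref{thm:eps} holds for $q=4$.
\end{rmk}

\end{document}
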